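\documentclass[reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm,mathtools}
\usepackage{a4wide}
\usepackage{enumerate}
\usepackage[utf8]{inputenc}
\usepackage{hyperref}
\hypersetup{hidelinks}
\numberwithin{equation}{section}

\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\inner}[1]{\langle#1\rangle}
\newcommand{\di}{\mathrm{d}}
\newcommand{\DL}{\mathrm{D}\Lambda}
\newcommand{\DhL}{\mathrm{D}\widehat{\Lambda}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\sg}{\widehat{\nabla}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{assumption}[thm]{Assumption}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

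\begin{document}

\title[Shear modulus inclusions via a point source]{Reconstruction of shear modulus inclusions: a short proof via a point source}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the result of Garde, Hyv\"onen and Pohjola that linearized monotonicity tests in elastostatics recover the outer shape of inclusions in the shear modulus, whatever the first Lam\'e parameter may be. Their constrained Runge approximation is replaced by one application of the Riesz representation theorem, tested against a point source. The argument needs no regularity of the sets involved, and it identifies exactly when divergence-free localization is possible. An accessibility condition used tacitly in the original proof is made explicit.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The inverse problem of linear elastostatics asks for the Lam\'e parameters $\lambda$ and $\mu$ of a body $\Omega\subset\R^3$, given the boundary displacements caused by boundary tractions. For smooth parameters, uniqueness was obtained in the recent preprints~\cite{DD26,OpenAI26}. Here the parameters are only bounded and measurable. The goal is to find where the shear modulus $\mu$ differs from a constant $\mu_0$, using the \emph{monotonicity method}~\cite{TR02,Gebauer08,HU13}.

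Eberle and Harrach~\cite{EH21} brought this method to elastostatics, and Eberle-Blick, Garde and Hyv\"onen~\cite{EGH25} extended it to inclusions with both stiff and soft parts. These works need the perturbations of $\lambda$ and $\mu$ to agree locally in sign. Eberle-Blick and Pohjola~\cite{EP26} partially separated the two parameters for time-harmonic waves. In the static case, Garde, Hyv\"onen and Pohjola~\cite{GHP26} removed the coupling by testing with gradients of harmonic functions, which are divergence-free and therefore eliminate the $\lambda$-terms. Their proof, the only one known to us, imposes boundary constraints that make these gradients orthogonal to rigid motions. It then establishes a Runge theorem under the constraints, constructs a target function that avoids the resulting obstructions, and passes from potentials to strains by elliptic regularity.

We prove the localization theorem and the outer and inner reconstruction results of~\cite{GHP26} without these steps. First, a rigid motion changes neither strain nor traction, so it can be subtracted at the end and no constraints are needed. Second, nothing has to be approximated. It suffices to rule out a bound for the strain in one set by the strain in another. Such a bound would represent a point value of the strain by an integral over the second set, and inserting a point source shows that this is impossible. This is Lemma~\ref{lem:key}. Each of the four converse implications in the reconstruction results then follows by subtracting two operator inequalities.

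The setting, the test operators and the use of harmonic gradients are taken from~\cite{GHP26}. The ingredients of Lemma~\ref{lem:key} are also known in other contexts. Localizing energy by duality is Gebauer's idea~\cite{Gebauer08}. The contradiction at a pole is the mechanism behind the range test of the factorization method~\cite{Kirsch98,Bruhl01}, and it is close to the classical duality proof of Runge's theorem. Singular solutions were used for inclusions by Isakov~\cite{Isakov88}. Ikehata's probe method~\cite{Ikehata02,Ikehata20} detects a jump in either Lam\'e parameter with two kinds of singular solutions; to our recollection, one of them is built on the gradient of the Newtonian kernel. Our contribution is the shortcut obtained by combining these ideas.

One point about the hypotheses should be stated plainly. Energy can be concentrated only in a region that can be reached from $\partial\Omega$. The proofs in~\cite{GHP26} use this twice without listing it as a hypothesis, and we state it. For localization our condition is necessary and sufficient, so we obtain every true instance of \cite[Theorem~4.3]{GHP26}. For the outer approach, our argument applies whenever that of~\cite{GHP26} does. The condition is automatic if, for example, the outer shape has a Lipschitz boundary or $\mu-\mu_0$ has one sign near that boundary. However, some coefficients with infinitely many alternating layers satisfy the printed hypothesis of \cite[Theorem~4.5]{GHP26} and are covered by neither proof; we do not settle those. The inner approach needs no such condition.

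Sections~\ref{sec:prelim} and~\ref{sec:forward} fix the notation and the forward problem, and Section~\ref{sec:main} states the results. The point source argument is in Section~\ref{sec:loc}. It is applied to the outer approach in Section~\ref{sec:outer} and to the inner approach in Section~\ref{sec:inner}. Section~\ref{sec:access}, on which the proofs do not depend, compares the hypotheses with those of~\cite{GHP26}.

\section{Preliminaries}\label{sec:prelim}

Throughout, $\Omega\subset\R^3$ is a bounded connected Lipschitz domain with outer unit normal $\nu$. Complements are taken in $\R^3$. Functions are real-valued, and bounds and supports of measurable functions are meant in the essential sense. The set $L^\infty_+(\Omega)$ consists of the bounded functions with positive infimum.

We write $A:A'$ and $\abs{A}$ for the Frobenius product and norm, $\sg u=\frac12(\nabla u+\nabla u^\top)$ for the strain, and $\nabla^2\varphi$ for the Hessian. The $L^2$-norm over a set $E$ is $\norm{\cdot}_E$, and $\inner{\cdot,\cdot}$ is the inner product of $L^2(\partial\Omega)^3$. The rigid motions $x\mapsto\omega\times x+\eta$ form a space $\mathcal R$; they have zero strain and zero divergence. Put
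\begin{align*}
\mathcal R^\perp&=\{\,g\in L^2(\partial\Omega)^3:\inner{g,r}=0\text{ for all }r\in\mathcal R\,\},\\
\mathcal H(\Omega)&=\{\,u\in H^1(\Omega)^3:\textstyle\int_\Omega u\cdot r\,\di x=0\text{ for all }r\in\mathcal R\,\}.
\end{align*}
Korn's inequality~\cite[Theorem~2.5]{OSY92} says that $\norm{\sg u}_\Omega$ is equivalent to the $H^1$-norm on $\mathcal H(\Omega)$. Apart from this, we use only textbook facts on Hilbert spaces and harmonic functions.

\section{The pure traction problem}\label{sec:forward}

For $a,b\in L^\infty(\Omega)$, let
\[
\E_{a,b}(u,v)=\int_\Omega a\,(\nabla\cdot u)(\nabla\cdot v)+2b\,\sg u:\sg v\,\di x .
\]
Given $\lambda,\mu\in L^\infty_+(\Omega)$ and a traction $g\in\mathcal R^\perp$, the displacement is the unique $u\in\mathcal H(\Omega)$ with
\begin{equation}\label{eq:weak}
\E_{\lambda,\mu}(u,v)=\inner{g,v}\quad\text{for all }v\in H^1(\Omega)^3.
\end{equation}
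Indeed, Korn's inequality and the Lax--Milgram theorem give unique solvability for test functions in $\mathcal H(\Omega)$, and both sides vanish for $v\in\mathcal R$. We fix constants $\lambda_0,\mu_0>0$ and call the solution $u_0$ for these parameters the \emph{background solution}.

\subsection{The ND map and its linearization}

The Neumann-to-Dirichlet (ND) map is $\Lambda_{\lambda,\mu}g=u|_{\partial\Omega}$. We abbreviate $\Lambda=\Lambda_{\lambda,\mu}$ and $\Lambda_0=\Lambda_{\lambda_0,\mu_0}$. Inequalities between operators refer to their quadratic forms on $\mathcal R^\perp$.

Let $A_{a,b}\colon\mathcal H(\Omega)\to\mathcal H(\Omega)'$ be the operator of $\E_{a,b}$, and let $\gamma$ be the trace map. Then $\Lambda=\gamma A_{\lambda,\mu}^{-1}\gamma^*$. Differentiating the inverse shows that the Fr\'echet derivative at $(\lambda_0,\mu_0)$ in the direction $(a,b)$, denoted by $\DL[a,b]$, satisfies
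\begin{equation}\label{eq:der}
\inner{\DL[a,b]g,g}=-\E_{a,b}(u_0,u_0).
\end{equation}
Thus $\DL[a,b]$ is linear in $(a,b)$, and it decreases when $a$ or $b$ increases. The following inequalities are standard (see~\cite{EH21}); we include the proof for completeness.

\begin{lem}\label{lem:mono}
With $\widetilde\lambda=\lambda_0-\lambda_0^2/\lambda$ and $\widetilde\mu=\mu_0-\mu_0^2/\mu=\frac{\mu_0}{\mu}(\mu-\mu_0)$,
\[
\DL[\lambda-\lambda_0,\mu-\mu_0]\le\Lambda-\Lambda_0\le\DL[\widetilde\lambda,\widetilde\mu].
\]
\end{lem}

\begin{proof}
By \eqref{eq:weak}, $\inner{\Lambda g,g}=\E_{\lambda,\mu}(u,u)=\E_{\lambda_0,\mu_0}(u_0,u)$ and $\inner{\Lambda_0g,g}=\E_{\lambda_0,\mu_0}(u_0,u_0)=\E_{\lambda,\mu}(u,u_0)$. Hence
\[
0\le\E_{\lambda,\mu}(u-u_0,u-u_0)=\inner{(\Lambda-\Lambda_0)g,g}+\E_{\lambda-\lambda_0,\mu-\mu_0}(u_0,u_0),
\]
which is the first inequality. Completing the square under the integral gives
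\[
\inner{\Lambda g,g}=2\E_{\lambda_0,\mu_0}(u_0,u)-\E_{\lambda,\mu}(u,u)\le\E_{\lambda_0^2/\lambda,\,\mu_0^2/\mu}(u_0,u_0).
\]
Subtracting $\inner{\Lambda_0g,g}$ yields the second.
\end{proof}

\section{Main results}\label{sec:main}

Let $\lambda,\mu\in L^\infty_+(\Omega)$, extend $\mu$ by $\mu_0$ outside $\Omega$, and suppose that $D=\supp(\mu-\mu_0)$ is a compact subset of $\Omega$. Its \emph{outer shape} $D^\bullet$ is the complement of the unbounded component of $\R^3\setminus D$. Fix positive constants with
\[
\alpha_\lambda\le\lambda\le\beta_\lambda,\qquad\alpha_\mu\le\mu\le\beta_\mu,\qquad\alpha_\mu\le\mu_0\le\beta_\mu .
\]

\begin{defn}
Let $K\subset\Omega$ be compact. An open set $B\subseteq\Omega$ is \emph{accessible past $K$} if it meets a component of $\R^3\setminus K$ that is not contained in $\Omega$.
\end{defn}

The first result is the localization theorem \cite[Theorem~4.3]{GHP26} in sharp form.

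\begin{thm}\label{thm:loc}
For open sets $D_1,D_2\subseteq\Omega$, the following are equivalent.
\begin{enumerate}[\rm(i)]
\item $D_2$ is accessible past every compact subset of $D_1$.
\item There are $g_j\in\mathcal R^\perp$ whose background solutions $u_j\in\mathcal H(\Omega)$ are divergence-free and satisfy
\[
\norm{\sg u_j}_{D_2}\to\infty\qquad\text{and}\qquad\norm{\sg u_j}_{D_1'}\to0\quad\text{for every }D_1'\Subset D_1.
\]
\end{enumerate}
\end{thm}

\begin{proof}
See Section~\ref{sec:proofloc}.
\end{proof}

\subsection{Outer approach}

Let $\mathcal A$ be the family of compact sets $C\subset\Omega$ with connected complement; it contains the admissible sets of~\cite{GHP26}. For measurable $C\subseteq\Omega$, the test operators are
\[
\DL_C^+=\DL[\beta_\lambda-\lambda_0,(\beta_\mu-\mu_0)\chi_C],\qquad
\DL_C^-=\DL\big[\lambda_0-\tfrac{\lambda_0^2}{\alpha_\lambda},\big(\mu_0-\tfrac{\mu_0^2}{\alpha_\mu}\big)\chi_C\big].
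\]
A \emph{patch} is a connected set $V\subseteq\R^3$ such that $V\cap D$ is relatively open in $D$ and, for some open ball $B\subseteq V$, one of the following holds:
\begin{enumerate}[\rm(a)]
\item $\mu\ge\mu_0$ in $V$ and $\inf_B(\mu-\mu_0)>0$;
\item $\mu\le\mu_0$ in $V$ and $\inf_B(\mu_0-\mu)>0$.
\end{enumerate}

\begin{assumption}\label{ass:patch}
Every open set $W$ that meets $\partial D^\bullet$ contains a patch that meets $\partial D^\bullet$. If $W$ is connected and $W\setminus D^\bullet$ has several components, the patch can be chosen to meet the boundary of any prescribed one.
\end{assumption}

The first sentence follows at once from \cite[Assumption~4.4]{GHP26}. The second makes explicit the accessibility that is taken for granted in \cite[Section~6]{GHP26}; see Section~\ref{sec:access}.

\begin{thm}\label{thm:outer}
If $C\subseteq\Omega$ is measurable and $D\subseteq C$, then
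\begin{equation}\label{eq:test}
\DL_C^+\le\Lambda-\Lambda_0\le\DL_C^- .
\end{equation}
Conversely, under Assumption~\ref{ass:patch}, every $C\in\mathcal A$ that satisfies \eqref{eq:test} contains $D$.
\end{thm}

\begin{proof}
See Section~\ref{sec:outer}.
\end{proof}

\begin{rem}
Consequently, if $D^\bullet\subset\Omega$, then $D^\bullet$ is the smallest set in $\mathcal A$ that satisfies \eqref{eq:test}. The proof shows that the left inequality alone suffices if the patches in Assumption~\ref{ass:patch} are of type (a), and the right one alone if they are of type (b).
\end{rem}

\subsection{Inner approach}

For $c>0$ and measurable $B\subseteq\Omega$, put
\[
\DhL_B^+=\DL\big[\lambda_0-\tfrac{\lambda_0^2}{\alpha_\lambda},\,c\tfrac{\mu_0}{\beta_\mu}\chi_B\big],\qquad
\DhL_B^-=\DL[\beta_\lambda-\lambda_0,-c\chi_B].
\]
The next two statements are \cite[Propositions~4.8 and~4.9]{GHP26}. We prove them in Section~\ref{sec:inner}.

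\begin{prop}\label{prop:pos}
Suppose $\mu\ge\mu_0+c$ in $D$. The inequality $\Lambda-\Lambda_0\le\DhL_B^+$ holds for every measurable $B\subseteq D$. If it holds for an open $B\subseteq\Omega$, then $B\subseteq D^\bullet$.
\end{prop}

\begin{prop}\label{prop:neg}
Suppose $\mu\le\mu_0-c$ in $D$. The inequality $\DhL_B^-\le\Lambda-\Lambda_0$ holds for every measurable $B\subseteq D$. If it holds for an open $B\subseteq\Omega$, then $B\subseteq D^\bullet$.
\end{prop}

\section{Divergence-free fields and a point source}\label{sec:loc}

\subsection{Harmonic gradients}

Let $\mathcal S$ be the vector space of functions that are harmonic in some neighborhood of $\overline\Omega$.

\begin{lem}\label{lem:field}
For $\varphi\in\mathcal S$, the traction $g=2\mu_0(\nabla^2\varphi)\nu$ lies in $\mathcal R^\perp$, and its background solution satisfies $\nabla\cdot u_0=0$ and $\sg u_0=\nabla^2\varphi$.
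\end{lem}

\begin{proof}
The field $\nabla\varphi$ has divergence zero and strain $\nabla^2\varphi$, a symmetric matrix with divergence-free rows. By the divergence theorem,
\[
\E_{\lambda_0,\mu_0}(\nabla\varphi,v)=2\mu_0\int_\Omega\nabla^2\varphi:\nabla v\,\di x=\inner{g,v}\quad\text{for all }v\in H^1(\Omega)^3.
\]
Taking $v\in\mathcal R$ gives $g\in\mathcal R^\perp$. So $u_0$ is $\nabla\varphi$ minus its $L^2(\Omega)^3$-projection onto $\mathcal R$, and this subtraction affects neither strain nor divergence.
\end{proof}

\subsection{The point source argument}

\begin{lem}\label{lem:key}
Let $K\subset\Omega$ be compact, and let the open set $B\subseteq\Omega$ be accessible past $K$. Then there is no constant $M$ such that
\begin{equation}\label{eq:bound}
\norm{\nabla^2\varphi}_B\le M\norm{\nabla^2\varphi}_K\quad\text{for all }\varphi\in\mathcal S.
\end{equation}
\end{lem}

\begin{proof}
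Choose $z\in B$ in a component $G$ of $\R^3\setminus K$ with $G\not\subseteq\Omega$. Since $G$ is open and $\Omega$ is Lipschitz, the open set $G\setminus\overline\Omega$ is non-empty.

Suppose \eqref{eq:bound} holds. The mean value property of the harmonic function $\partial_1^2\varphi$, on a ball in $B$ centered at $z$, gives $\abs{\partial_1^2\varphi(z)}\le M'\norm{\nabla^2\varphi}_K$. Thus $\nabla^2\varphi|_K\mapsto\partial_1^2\varphi(z)$ is a well-defined bounded linear functional on a subspace of $L^2(K)^{3\times3}$. By the Riesz representation theorem, there is $F\in L^2(K)^{3\times3}$ with
\[
\partial_1^2\varphi(z)=\int_KF:\nabla^2\varphi\,\di x\quad\text{for all }\varphi\in\mathcal S.
\]
Let $\Phi(x)=1/\abs{x}$. For $y\notin\overline\Omega$ we may insert $\varphi=\Phi(\,\cdot-y)$, which gives
\begin{equation}\label{eq:pole}
(\partial_1^2\Phi)(z-y)=\int_KF(x):(\nabla^2\Phi)(x-y)\,\di x .
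\end{equation}
Both sides are harmonic, hence real-analytic, functions of $y$ in the connected open set $G\setminus\{z\}$. They agree in $G\setminus\overline\Omega$, so \eqref{eq:pole} holds in all of $G\setminus\{z\}$. Now take $y=z+te_1$ and let $t\downarrow0$. The left side equals $2t^{-3}$, while the right side stays bounded because $z\notin K$. This is a contradiction.
\end{proof}

The reconstruction results use the lemma in the following form.

\begin{cor}\label{cor:key}
Let $K$ and $B$ be as in Lemma~\ref{lem:key}, and let $a,b\in L^\infty(\Omega)$. If $b\ge0$ in $\Omega\setminus K$ and $\inf_Bb>0$, then $\DL[a,b]\not\ge0$.
\end{cor}

\begin{proof}
Otherwise, \eqref{eq:der} and Lemma~\ref{lem:field} give, for all $\varphi\in\mathcal S$,
\[
0\ge\int_\Omega b\,\abs{\nabla^2\varphi}^2\,\di x\ge(\inf\nolimits_Bb)\,\norm{\nabla^2\varphi}_B^2-\norm{b}_{L^\infty(\Omega)}\norm{\nabla^2\varphi}_K^2 .
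\]
This is a bound of the form \eqref{eq:bound}.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:loc}}\label{sec:proofloc}

Assume (i). The sets $K_j=\{x:\dist(x,\R^3\setminus D_1)\ge1/j\}$ are compact subsets of $D_1$. Lemma~\ref{lem:key} gives $\varphi_j\in\mathcal S$ with $\norm{\nabla^2\varphi_j}_{D_2}>j^2\norm{\nabla^2\varphi_j}_{K_j}$. After scaling,
\[
\norm{\nabla^2\varphi_j}_{D_2}=j\qquad\text{and}\qquad\norm{\nabla^2\varphi_j}_{K_j}<1/j .
\]
Every $D_1'\Subset D_1$ lies in $K_j$ for large $j$, so Lemma~\ref{lem:field} yields (ii).

Conversely, suppose $D_2$ is not accessible past some compact $K\subset D_1$. Then each point of $D_2\setminus K$ lies in an open subset of $\Omega$ whose boundary is in $K$. A divergence-free background solution $u$ satisfies $\Delta u=0$, so its strain is harmonic. For a neighborhood $D_1'\Subset D_1$ of $K$, the maximum principle and the mean value property give
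\[
\sup\nolimits_{D_2}\abs{\sg u}\le\sup\nolimits_K\abs{\sg u}\le M\norm{\sg u}_{D_1'}
\]
with $M$ independent of $u$. This excludes (ii).\hfill$\Box$

\section{Proof of Theorem~\ref{thm:outer}}\label{sec:outer}

If $D\subseteq C$, then
\[
\lambda-\lambda_0\le\beta_\lambda-\lambda_0,\quad\mu-\mu_0\le(\beta_\mu-\mu_0)\chi_C,\quad
\widetilde\lambda\ge\lambda_0-\tfrac{\lambda_0^2}{\alpha_\lambda},\quad\widetilde\mu\ge\big(\mu_0-\tfrac{\mu_0^2}{\alpha_\mu}\big)\chi_C .
\]
Since $\DL$ is decreasing in both arguments, \eqref{eq:test} follows from Lemma~\ref{lem:mono}.

For the converse, let $C\in\mathcal A$ and $D\not\subseteq C$. The connected open set $W=\R^3\setminus C$ meets both $D^\bullet$ and its complement, so it meets $\partial D^\bullet$. Let $O$ be the unbounded component of $W\setminus D^\bullet$. Assumption~\ref{ass:patch} provides a patch $V\subseteq W$ that meets $\partial O$; let $B\subseteq V\cap D$ be its ball. The set $O\cup V$ is connected and unbounded, and it avoids the compact set $C\cup(D\setminus V)$. Therefore
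\begin{equation}\label{eq:access}
B\text{ is accessible past }K=C\cup(D\setminus V).
\end{equation}
Note that each point of $\Omega\setminus K$ lies outside $C$, and lies either in $V$ or outside $D$.

\textbf{Type (a).} If $\DL_C^+\le\Lambda-\Lambda_0$, then Lemma~\ref{lem:mono} gives $\DL[\widetilde\lambda,\widetilde\mu]-\DL_C^+\ge0$. This operator has the form $\DL[a,b]$ with $b=\widetilde\mu$ outside $C$.

\textbf{Type (b).} If $\Lambda-\Lambda_0\le\DL_C^-$, then Lemma~\ref{lem:mono} gives $\DL_C^--\DL[\lambda-\lambda_0,\mu-\mu_0]\ge0$. This operator has the form $\DL[a,b]$ with $b=\mu_0-\mu$ outside $C$.

In both cases $b\ge0$ in $\Omega\setminus K$ and $\inf_Bb>0$, contrary to Corollary~\ref{cor:key}. Hence \eqref{eq:test} fails.\hfill$\Box$

\section{Proofs of Propositions~\ref{prop:pos} and~\ref{prop:neg}}\label{sec:inner}

Let $B\subseteq D$. Then $\widetilde\mu\ge c\frac{\mu_0}{\beta_\mu}\chi_B$ in Proposition~\ref{prop:pos}, and $\mu-\mu_0\le-c\chi_B$ in Proposition~\ref{prop:neg}. Together with the bounds on $\widetilde\lambda$ and $\lambda-\lambda_0$ in Section~\ref{sec:outer}, Lemma~\ref{lem:mono} gives the asserted inequalities.

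Now suppose that the respective inequality holds for an open $B\not\subseteq D^\bullet$. By Lemma~\ref{lem:mono},
\[
\DhL_B^+-\DL[\lambda-\lambda_0,\mu-\mu_0]\ge0\qquad\text{or}\qquad\DL[\widetilde\lambda,\widetilde\mu]-\DhL_B^-\ge0,
\]
respectively. Both operators have the form $\DL[a,b]$, where $b$ equals a positive multiple of $\chi_B$ outside $D$. The open set $B\setminus D^\bullet$ is accessible past $D$, so this contradicts Corollary~\ref{cor:key}.\hfill$\Box$

\section{Remarks on accessibility}\label{sec:access}

\begin{rem}[Localization]
In \cite[Theorem~4.3]{GHP26}, the sets $D_1$ and $D_2\neq\emptyset$ are disjoint and regular, and $O=\Omega\setminus\overline{D_1\cup D_2}$ is connected. The proof there continues Cauchy data from $\partial\Omega$ through $O$ to $\partial D_2$, so it presupposes that $\overline O$ meets both. In that case Theorem~\ref{thm:loc}(i) holds. Indeed, for compact $K\subset D_1$, the component of $\R^3\setminus K$ containing $\overline O$ is open and meets $\partial\Omega$ and $\partial D_2$.

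The presupposition cannot simply be dropped. The sets $\Omega=\{\abs x<3\}$, $D_1=\{2<\abs x<3\}$ and $D_2=\{\abs x<1\}$ satisfy the printed hypotheses but violate (i), and hence (ii).
\end{rem}

\begin{rem}[The second sentence of Assumption~\ref{ass:patch} is usually automatic]
Call $x\in\partial D^\bullet$ \emph{regular} if $\mu-\mu_0$ does not change sign near $x$, or if $x$ has arbitrarily small open neighborhoods $W'$ with $W'\setminus D^\bullet$ connected. The latter holds wherever $D^\bullet$ is locally the region below a continuous graph. Suppose the other points of $\partial D^\bullet$ have two-dimensional Hausdorff measure zero. Then the first sentence of Assumption~\ref{ass:patch} implies the second, so \cite[Theorem~4.5]{GHP26} holds exactly as printed.

To see this, let $W$ be as in the second sentence and let $O$ be a component of $W\setminus D^\bullet$. Then $\emptyset\ne W\cap\partial O\subseteq\partial D^\bullet$. A ball in $W$ centered on $\partial O$ contains a ball in $O$ and, by the first sentence, a ball in $D$. Parallel segments joining these two balls all cross $\partial O$. Hence $W\cap\partial O$ has positive two-dimensional measure and contains a regular point $x$. If $\mu-\mu_0$ has one sign near $x$, a small ball around $x$ is the required patch. Otherwise choose $W'\subseteq W$ as above. Then $W'\setminus D^\bullet\subseteq O$, so any patch in $W'$ that meets $\partial D^\bullet$ also meets $\partial O$.
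\end{rem}

\begin{rem}[The original proof needs accessibility too]
We used Assumption~\ref{ass:patch} only to find a patch $V$, disjoint from $C$, that satisfies \eqref{eq:access}. The proof in \cite[Section~6]{GHP26} takes such a $V$ together with fields that are large in $B$ and small near $C\cup(D\setminus V)$. By Theorem~\ref{thm:loc}, these fields exist only if \eqref{eq:access} holds. Our proof therefore covers every configuration covered there.

The printed assumption alone does not guarantee \eqref{eq:access}, as a variant of the alternating rings in~\cite{GS19} shows. Take $\Omega=\{\abs x<3\}$, $C=\{\abs{x-e_1}\le\frac12\}$, and the shells
\[
S_k=\{\,1-2^{-2k}\le\abs x\le1-2^{-2k-1}\,\},\qquad k\ge1.
\]
Let $\mu=\mu_0(1+\frac12(-1)^k)$ in $S_k\setminus C$ and $\mu=\mu_0$ elsewhere. The interior of $C$ connects all the gaps to the outside, so $D^\bullet=D$. Small pieces of single shells verify \cite[Assumption~4.4]{GHP26}. However, both signs occur near each point of $D$ on the unit sphere, so no patch contains such a point. Thus $C\cup(D\setminus V)$ always contains the unit sphere, and \eqref{eq:access} fails for every patch. We do not know whether the converse in Theorem~\ref{thm:outer} remains true for all coefficients of this kind.
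\end{rem}

\begin{thebibliography}{99}

\bibitem{Bruhl01}
M.~Br\"uhl.
\newblock Explicit characterization of inclusions in electrical impedance tomography.
\newblock {\em SIAM J. Math. Anal.}, 32:1327--1341, 2001.

\bibitem{DD26}
H.~Diao and U.~Durdiev.
\newblock Unique determination of the Lam\'e parameters in three dimensions.
\newblock arXiv:2610.14741, 2026.

\bibitem{EH21}
S.~Eberle and B.~Harrach.
\newblock Shape reconstruction in linear elasticity: standard and linearized monotonicity method.
\newblock {\em Inverse Problems}, 37:045006, 2021.

\bibitem{EGH25}
S.~Eberle-Blick, H.~Garde, and N.~Hyv\"onen.
\newblock Direct reconstruction of general elastic inclusions.
\newblock arXiv:2507.04831, 2025.

\bibitem{EP26}
S.~Eberle-Blick and V.~Pohjola.
\newblock The linearized monotonicity method for elastic waves and the separation of material parameters.
\newblock {\em SIAM J. Math. Anal.}, 58, 2026. arXiv:2409.20339.

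\bibitem{GHP26}
H.~Garde, N.~Hyv\"onen, and V.~Pohjola.
\newblock Reconstruction of shear modulus inclusions in elastostatics via divergence-free localization.
\newblock arXiv:2608.12141, 2026.

\bibitem{GS19}
H.~Garde and S.~Staboulis.
\newblock The regularized monotonicity method: detecting irregular indefinite inclusions.
\newblock {\em Inverse Probl. Imaging}, 13:93--116, 2019.

\bibitem{Gebauer08}
B.~Gebauer.
\newblock Localized potentials in electrical impedance tomography.
\newblock {\em Inverse Probl. Imaging}, 2:251--269, 2008.

\bibitem{HU13}
B.~Harrach and M.~Ullrich.
\newblock Monotonicity-based shape reconstruction in electrical impedance tomography.
\newblock {\em SIAM J. Math. Anal.}, 45:3382--3403, 2013.

\bibitem{Ikehata02}
M.~Ikehata.
\newblock Reconstruction of inclusion from boundary measurements.
\newblock {\em J. Inverse Ill-Posed Probl.}, 10, 2002. arXiv:1803.02937.

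\bibitem{Ikehata20}
M.~Ikehata.
\newblock Extracting discontinuity using the probe and enclosure methods.
\newblock arXiv:2006.12728, 2020.

\bibitem{Isakov88}
V.~Isakov.
\newblock On uniqueness of recovery of a discontinuous conductivity coefficient.
\newblock {\em Comm. Pure Appl. Math.}, 41:865--877, 1988.

\bibitem{Kirsch98}
A.~Kirsch.
\newblock Characterization of the shape of a scattering obstacle using the spectral data of the far field operator.
\newblock {\em Inverse Problems}, 14:1489--1512, 1998.

\bibitem{OSY92}
O.~A. Oleinik, A.~S. Shamaev, and G.~A. Yosifian.
\newblock {\em Mathematical Problems in Elasticity and Homogenization}.
\newblock North-Holland, Amsterdam, 1992.

\bibitem{OpenAI26}
OpenAI.
\newblock Global uniqueness for the smooth isotropic elasticity inverse problem.
\newblock Preprint, \texttt{github.com/openai/math}, 2026.

\bibitem{TR02}
A.~Tamburrino and G.~Rubinacci.
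\newblock A new non-iterative inversion method for electrical resistance tomography.
\newblock {\em Inverse Problems}, 18:1809--1829, 2002.

\end{thebibliography}
\end{document}
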